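\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Gr}{Gr}

\title[Quaternary quartics and systems of conics]{Betti strata of quaternary quartics and linear systems of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapustka, Kapustka, Ranestad, Schenck, Stillman and Yuan divided the nondegenerate quaternary quartics into $19$ irreducible strata, according to the resolution of the apolar ring, and proved closure relations among them. We give a short proof of their theorem. Unless the apolar ring is a complete intersection, its Betti table can be read from the conics that the apolar quadrics cut on a general plane. The same restriction gives normal forms for the quadrics, and these lead to a parametrization of each stratum. The proof needs neither the earlier classification of Betti tables nor a computer.
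\end{abstract}

\maketitle

\section{Introduction}

Let $S=\CC[x_0,\dots,x_3]$ act on $R=\CC[y_0,\dots,y_3]$ by differentiation, written $g\circ F$. A nonzero quartic $F\in R_4$ has an annihilator $F^\perp\subset S$, and the \emph{apolar ring} $A_F=S/F^\perp$ is Artinian Gorenstein with socle in degree four. We call $F$ \emph{nondegenerate} if $F^\perp$ contains no linear form. Let $Q_F=(F^\perp)_2$ be the space of apolar quadrics and put $q=\dim Q_F$.

For nondegenerate $F$ the Hilbert function of $A_F$ is $(1,4,10-q,4,1)$. Together with the self-duality of the minimal resolution, this forces the Betti numbers $b_{ij}=\dim\Tor_i^S(A_F,\CC)_j$ to form the table
\[
\begin{matrix}
1&-&-&-&-\\
-&q&b_{23}&b_{34}&-\\
-&b_{23}+16-4q&2b_{34}+30-6q&b_{23}+16-4q&-\\
-&b_{34}&b_{23}&q&-\\
-&-&-&-&1
\end{matrix}
\]
The table is therefore determined by its \emph{linear strand} $[b_{12}b_{23}b_{34}]$, where $b_{12}=q$. The following strata were introduced in \cite{KKRSSY}.

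\begin{definition}\label{def:type}
The \emph{type} of a nondegenerate quartic $F$ is the linear strand of $A_F$, refined in two cases by means of the base scheme $Z=V(Q_F)\subset\PP^3$.
\begin{enumerate}
\item A quartic with strand $[300]$ has type $[300c]$ if $Z$ is not finite. If $Z$ is finite, the type is $[300a]$ or $[300b]$ according as the least length of a scheme apolar to $F$ is $8$ or $7$.
\item A quartic with strand $[441]$ has type $[441a]$ if $Z$ contains a plane conic, possibly singular, and type $[441b]$ otherwise.
\end{enumerate}
The \emph{Betti stratum} $\cF_B\subset\PP(R_4)=\PP^{34}$ is the set of quartics of type $B$. We write $B\prec B'$ if $\cF_B\subset\overline{\cF_{B'}}$.
\end{definition}

Our purpose is to give a simpler proof of \cite[Theorem 1.3]{KKRSSY}.

\begin{theorem}\label{thm:main}
Exactly $19$ Betti strata are nonempty. Each of them is irreducible, and the following relations hold.
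\begin{enumerate}
\item $[562]\prec[551]\prec[550]$
\item $[441a]\prec[420]$
\item $[441b]\prec[430]\prec[420]$
\item $[320]\prec[300b]$
\item $[300c]\prec[300b]$
\item $[331]\prec[310]\prec[300b]$
\item $[210]\prec[200]$
\item $[683]\prec[550]\prec[420]\prec[300b]\prec[300a]\prec[200]\prec[100]$
\item $[683]\prec[551]$
\item $[550]\prec[430]$
\item $[683]\prec[562]\prec[430]\prec[300c]$
\item $[562]\prec[441b]$
\item $[551]\prec[441a]\prec[310]\prec[210]$
\item $[441a]\prec[331]\prec[210]$
\item $[420]\prec[400]\prec[300a]$
\end{enumerate}
\end{theorem}

In item (13) we have corrected two misprinted labels, $[552]$ and $[021]$, of the original statement. We deduce the theorem from a description of the closures.

\begin{theorem}\label{thm:param}
The types that occur are the following five and fourteen.
\begin{enumerate}
\item For $B=[000],[100],[200],[300a],[400]$, the set $\overline{\cF_B}$ is the closure of the set of quartics annihilated by a regular sequence of $q=0,1,2,3,4$ quadrics, respectively.
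\item For $B$ in Table~\ref{tab:points}, the set $\overline{\cF_B}$ is the closure of the set of sums $\sum_{i=1}^{10-q}\lambda_ip_i^4$, where $\lambda_i\in\CC$ and the points $p_i\in\PP(R_1)$ satisfy the condition listed.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|c|c|l||c|c|l|}
\hline
$B$&points&condition&$B$&points&condition\\
\hline
$[683]$&4&none&$[441b]$&6&three on each of two lines\\
$[550]$&5&none&$[300b]$&7&none\\
$[551]$&5&four coplanar&$[300c]$&7&three collinear\\
$[562]$&5&three collinear&$[310]$&7&five coplanar\\
$[420]$&6&none&$[320]$&7&on a twisted cubic\\
$[430]$&6&three collinear&$[331]$&7&six coplanar\\
$[441a]$&6&five coplanar&$[210]$&8&six coplanar\\
\hline
\end{tabular}
\medskip
\caption{Configurations of points}\label{tab:points}
\end{table}

The proof in \cite{KKRSSY} starts from the $16$ Betti tables of Schenck, Stillman and Yuan \cite[Theorem 2.2]{SSY}. These were obtained by excluding other tables one at a time with the theorems of Macaulay and Gotzmann. For each table the ideal $(Q_F)$ is then determined, using generic syzygy schemes, mapping cones and generic initial ideals.

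We replace both classifications by one observation: if $Z$ is nonempty, restricting $Q_F$ to a general plane does not change its linear strand. The strands of linear systems of conics are easy to list. There are fifteen, and the sixteenth table of \cite{SSY} is the complete intersection. The observation has a short proof when $Z$ is finite, by the Cayley--Bacharach property, and a short proof when $Z$ is a curve, by Gorenstein duality. These two arguments also supply the normal forms needed for irreducibility. No result of \cite{KKRSSY} or \cite{SSY} is assumed.

Several ingredients come from earlier work. The configurations in Table~\ref{tab:points} and the base schemes in Table~\ref{tab:forms} were found in \cite{KKRSSY}. So was the plan of fibring a stratum over its spaces of quadrics and then specializing points. Lemma~\ref{lem:restrict} is the usual hyperplane section argument for Koszul cohomology, see Green \cite{G}. Blekherman \cite{Bl} studied quartics apolar to eight reduced points through their Cayley--Bacharach relation. Lemma~\ref{lem:eight} is a scheme-theoretic version of his method, and equation~\eqref{eq:cb} goes back to his paper. The choice of apolar subscheme in that lemma follows \cite{BB}. The argument for a net of quadrics with one linear syzygy is that of Iarrobino and Srinivasan \cite[\S3.1]{IS}.

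\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:conics} treats conics. Section~\ref{sec:quadrics} classifies the spaces $Q_F$. Theorem~\ref{thm:param} is proved in Section~\ref{sec:sums}, and the closure relations in Section~\ref{sec:closure}.

\subsection{Notation}
For spaces of forms $U$ and $W$, the span of all products is $UW$. The letter $l$ denotes a nonzero linear form, and $U_k,W_k$ denote $k$-dimensional subspaces of $S_1$. We do not distinguish between a point of $\PP^3=\PP(R_1)$ and a linear form $p\in R_1$ that represents it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Apolarity and sums of powers}
The pairings $(A_F)_j\times(A_F)_{4-j}\to(A_F)_4$ are perfect. Hence a homogeneous ideal lies in $F^\perp$ as soon as its part of degree four does. A scheme $Y\subset\PP^3$ is \emph{apolar} to $F$ if $I_Y\subset F^\perp$. Equivalently, $F$ lies in
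\[
\langle Y\rangle:=(I_Y)_4^\perp\subset R_4 .
\]
When $Y$ is reduced, $\langle Y\rangle$ is spanned by the powers $p^4$ with $p\in Y$.

\begin{lemma}\label{lem:points}
Let $\Gamma=\{p_1,\dots,p_r\}$ impose independent conditions on quadrics, and let $F=\sum\lambda_ip_i^4$ with all $\lambda_i\ne0$. Then $Q_F=(I_\Gamma)_2$, and $F$ is nondegenerate if $\Gamma$ spans $\PP^3$.
\end{lemma}

\begin{proof}
For $c\in S_2$ we have $c\circ F=12\sum\lambda_ic(p_i)p_i^2$, and the $p_i^2$ are independent. The same argument applies to linear forms and the $p_i^3$.
\end{proof}

Besides textbook commutative algebra we use three known facts.
\begin{itemize}
\item[(A)] The Hilbert scheme of subschemes of $\PP^3$ of length $r\le7$ is irreducible \cite[Theorem 1.1]{CEVV}.
\item[(B)] A general point in the span of a rational normal curve of degree $2k$ lies in the span of $k+1$ points of the curve (Sylvester, see \cite[\S1.3]{IK}).
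\item[(C)] A general ternary quartic is a sum of six fourth powers (classical, see \cite{AH,IK}).
\end{itemize}

\subsection{The Cayley--Bacharach property}
Let $Y\subset\PP^n$ be a complete intersection of $n$ quadrics, and let $h$ be a linear form with no zero on $Y$. The algebra $O=H^0(\mathcal O_Y)$ has dimension $2^n$. The map $f\mapsto f/h^j$ identifies the forms of degree $j$, modulo $I_Y$, with a subspace $O_j\subset O$.

\begin{lemma}\label{lem:cb}
We have $O_j=O$ for $j\ge n$, and $H=O_{n-1}$ is a hyperplane that contains no nonzero ideal of $O$. Thus $H+\fa=O$ for every ideal $\fa\neq0$.
\end{lemma}

\begin{proof}
The graded ring $\bigoplus O_j/O_{j-1}$ is an Artinian complete intersection of $n$ quadrics, so it is Gorenstein with socle in degree $n$. Every nonzero element of $O$ therefore has a multiple with nonzero class in the line $O_n/O_{n-1}$.
\end{proof}

\subsection{Restriction to a plane}
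For a subspace $Q\subset S_2$ and a nonzero $h\in S_1$, put
\[
M=S/(Q),\qquad T=S/(h),\qquad \overline M=M/hM,\qquad K=\{m\in M: hm=0\},
\]
and let $\overline Q\subset T_2$ be the image of $Q$. Then
\begin{equation}\label{eq:hilb}
\dim M_{j+1}=\dim M_j-\dim K_j+\dim\overline M_{j+1}.
\end{equation}
If $Q=Q_F$ with $F$ nondegenerate, then $M$ and $A_F$ agree in degrees at most two. So they have the same linear strand.

\begin{lemma}\label{lem:restrict}
If $K_1=0$, then $\dim\overline Q=\dim Q$. If also $K_2=0$, then the linear strand of $M$ over $S$ equals that of $\overline M$ over $T$.
\end{lemma}

\begin{proof}
The kernel of $Q\to\overline Q$ is $Q\cap hS_1\cong K_1$. Since $\Tor_1^S(M,T)=K(-1)$, change of rings gives an exact sequence
\[
\Tor^T_{i-1}(K,\CC)_i\to\Tor^S_i(M,\CC)_{i+1}\to\Tor^T_i(\overline M,\CC)_{i+1}\to\Tor^T_{i-2}(K,\CC)_i .
\]
The outer terms are subquotients of $\bigwedge^{i-1}T_1\otimes K_1$ and $\bigwedge^{i-2}T_1\otimes K_2$.
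\end{proof}

\section{Betti tables of linear systems of conics}\label{sec:conics}

\begin{proposition}\label{prop:conics}
Let $T$ be a polynomial ring in three variables, and let $P\subset T_2$ have dimension $q\ge3$. Suppose that its base scheme is finite of length $d\geq 0$, and that $(q,d)\ne(3,0)$. Put $D=T/(P)$.
\begin{enumerate}
\item We have $q+d\le6$, and $\dim D_j=d$ for $j\ge3$.
\item If $d\ge1$, the largest submodule of $D$ of finite length has dimension $3-d$ in degree one and $6-q-d$ in degree two, and vanishes in all other degrees.
\item We have $b_{34}(D)=\dim\{a\in T_1:aT_1\subset P\}$, and the linear strand is as follows.
\[
\begin{array}{c|cccc}
&d=0&d=1&d=2&d=3\\ \hline
q=3&&[300]&[310]&[320]\\
q=4&[420]&[430]&[441]&\\
q=5&[550]\text{ or }[551]&[562]&&\\
q=6&[683]&&&
\end{array}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Two general members of $P$ define a complete intersection $Y\subset\PP^2$. Take $O$ and $H=O_1$ as in Lemma~\ref{lem:cb}, and let $P'\subset O$ be the image of $P$. The ideal $\fb=P'O$ defines the base scheme, so $q-2=\dim P'\le\dim\fb=4-d$.

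We claim that $P'H=\fb$. If $c\in O$ is not a unit, then $H+\Ann(c)=O$, and so $cH=cO$. This proves the claim for $d\ge1$, since $P'$ then contains no unit. If $d=0$, then $\dim P'\ge2$, so $P'$ contains a unit $c$ and a nonzero nonunit $c'$. In this case
\[
P'H\supset cH+c'O=c(H+c'O)=O .
\]
Thus $D_j=O/\fb$ for $j\ge3$, which proves (1). As $H+\fb=O$, both $D_1$ and $D_2$ map onto $O/\fb$, which proves (2).

Counting cubics gives $b_{23}=3q-10+d$. The number $b_{34}$ is the dimension of the socle of $D$ in degree one, which is the formula in (3). It vanishes for $q=3$, since the base scheme is finite, and it is $3$ for $q=6$.

Let $q=4$. If $P\supset aT_1$ with $a\neq0$, then $P=aT_1+\CC c$, so $d=2$ and $b_{34}=1$. Conversely, if $d=2$, then $P$ consists of all conics through the base scheme, and it contains $aT_1$ for the line $V(a)$ spanned by that scheme.

For $q=5$, the product $D_1\times D_1\to D_2\cong\CC$ is a symmetric form of rank $3-b_{34}$. The rank is one exactly when $P$ consists of the conics through a point, that is, when $d=1$.
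\end{proof}

\section{The apolar quadrics and their base scheme}\label{sec:quadrics}

In this section $Q=Q_F$, $Z=V(Q)$ and $M=S/(Q)$. The objects $\overline Q$, $\overline M$ and $K$ refer to a general linear form $h$.

For each row of Table~\ref{tab:forms}, let $\cG_B\subset\Gr(q,S_2)$ be the closure of the set of $q$-dimensional spaces that have the stated normal form. Each $\cG_B$ is irreducible. For $[320]$ it is dominated by an open set of matrices. In the other rows it is dominated by a Grassmann bundle over the irreducible variety of choices of $l$, $U_k$ and $W_k$. The third column will be justified in Lemma~\ref{lem:general}.

\begin{table}[ht]
\small
\begin{tabular}{|c|l|l|c|}
\hline
$B$&normal form&general base scheme&$m_B$\\
\hline
$[210]$&$Q=lW_2$&plane and line&19\\
$[331]$&$Q=lW_3$&plane and point&16\\
$[441a]$&$lW_3\subset Q\subset W_3S_1$&conic and point&10\\
$[551]$&$lW_3\subset Q\subset W_3S_1$&five points, four coplanar&5\\
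$[310]$&$lW_2\subset Q$&conic and two points&11\\
$[320]$&minors of a linear $2\times3$ matrix&twisted cubic&13\\
$[300c]$&$Q\subset W_2S_1$&line and four points&9\\
$[430]$&$lW_2\subset Q\subset W_2S_1$&line and three points&8\\
$[562]$&$U_2W_2\subset Q\subset W_2S_1$, $U_2\ne W_2$&line and two points&7\\
$[441b]$&$Q=U_2W_2$, $U_2\ne W_2$&two skew lines&10\\
\hline
\end{tabular}
\medskip
\caption{Normal forms of the apolar quadrics}\label{tab:forms}
\end{table}

\begin{proposition}\label{prop:class}
Every nondegenerate quartic $F$ has one of the $19$ types $B$ of Theorem~\ref{thm:param}. Moreover:
\begin{enumerate}
\item If $B=[000],[100],[200],[300a]$ or $[400]$, then $Q$ is spanned by a regular sequence.
\item If $B=[683],[550],[420]$ or $[300b]$, then $F$ is apolar to a scheme of length $10-q$ that imposes independent conditions on quadrics.
\item If $B$ appears in Table~\ref{tab:forms}, then $Q\in\cG_B$ and $\dim M_4\le m_B$.
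\end{enumerate}
\end{proposition}

The proof occupies the next three subsections. It also shows how to read off the type from $Q$ and $Z$.

\subsection{Case $q\le2$ or $\dim Z\geq 2$}\label{sub:easy}
If $Q$ is spanned by a regular sequence of at most two quadrics, the type is $[000]$, $[100]$ or $[200]$. Otherwise $Q=lW_q$ with $q\ge2$. Here $q\le3$, since $lS_1\subset Q$ would give $l\circ F=0$. The Koszul complex of $W_q$ shows that the type is $[210]$ or $[331]$, and that $\dim M_4$ is $19$ or $16$, respectively.

\subsection{Case $\dim Z\le0$}\label{sub:finite}
Three general members of $Q$ now define a complete intersection that is apolar to $F$.

Consider any nonzero quartic $F$ apolar to a complete intersection $Y$ of three quadrics. Take $O$ and $H=O_2$ as in Lemma~\ref{lem:cb}. The functional $f\mapsto f\circ F$ on $S_4$ descends to a functional $\phi$ on $O$. Let
\[
\fa=\{u\in O:\phi(uO)=0\}
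\]
be the largest ideal in $\ker\phi$. A subscheme of $Y$ is apolar to $F$ exactly when its ideal is contained in $\fa$.

\begin{lemma}\label{lem:eight}
In this situation the following hold.
\begin{enumerate}
\item If $\fa\ne0$, then $\fa$ defines an apolar scheme $\Gamma$ of length $10-q$ with $(I_\Gamma)_2=Q_F$.
\item If $\fa=0$, let $u$ span the orthogonal complement of $H$ for the pairing $(v,w)\mapsto\phi(vw)$. Then $F$ has type $[400]$ if $u\in H$, and type $[300a]$ if $u\notin H$. In both cases $Q_F$ is spanned by a regular sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
A quadric lies in $Q_F$ exactly when its class $v\in H$ satisfies $\phi(vH)=0$. If $\fa\ne0$, then $H+\fa=O$. So this condition means $v\in\fa$, and $S_2$ maps onto $O/\fa$. This proves (1).

If $\fa=0$, the pairing is perfect. The ideal $\Ann(u)$ is orthogonal to $u$, so it lies in $H$ and is zero. Thus $u$ is a unit.

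If $u\in H$, then $Q_F$ is spanned by four quadrics with no common zero. The ring $S/(Q_F)$ is then Gorenstein with socle in degree four, so it equals its quotient $A_F$, and the type is $[400]$.

If $u\notin H$, then $Q_F=(I_Y)_2$. An apolar scheme of length at most $7$ would lie on three independent members of $Q_F$. It would then be a proper subscheme of $Y$, contrary to $\fa=0$. So the type is $[300a]$.
\end{proof}

It remains to find the type of a nondegenerate $F$ in case (1) of the lemma. If $q=3$, it is $[300b]$. Let $q\ge4$. The ring $S/I_\Gamma$ is a quotient of $M$ that agrees with $M$ in degrees at most two, and $h$ is a nonzerodivisor on it. Hence $K_1=K_2=0$. Lemma~\ref{lem:restrict} and Proposition~\ref{prop:conics} with $d=0$ show that the type is $[420]$, $[550]$, $[551]$ or $[683]$.

Suppose that the type is $[551]$. Then $\dim M_4\le5$ by \eqref{eq:hilb}. By Proposition~\ref{prop:conics}(3) there is a linear form $a\notin\CC h$ with $aS_1\subset Q+hS_1$. Set $h=1$ and regard $S_1$ as a hyperplane $E$ in the five-dimensional algebra $O'=H^0(\mathcal O_\Gamma)$. Then $aE\subset E$, so $a$ acts on $O'/E$ as a scalar $\lambda$. The nonzero ideal $(a-\lambda)O'$ therefore lies in $E$. A minimal ideal inside it is spanned by a linear form $l$, and is killed by the maximal ideal of some point $p\in\Gamma$. With $W_3=(I_p)_1$ we obtain
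\[
lW_3\subset Q\subset W_3S_1 .
\]
Conversely, $lW_3\subset Q$ implies $lT_1\subset\overline Q$. So for $q=5$ the type is $[551]$ exactly when $Q$ contains a space $lW_3$.

\subsection{Case $\dim Z=1$ and $q\ge3$}\label{sub:curve}
Let $I$ be the intersection of the primary components of $(Q)$ of height two. It defines a curve $C$, say of degree $d$, and the base scheme of $\overline Q$ has length $d$. Put $N=I/(Q)\subset M$ and $n_j=\dim N_j$. As $h$ is a nonzerodivisor on $S/I$, we have $K\subset N$, and $N/hN$ is a submodule of $\overline M$. This submodule has finite length, because $N$ is supported at finitely many points of $\PP^3$.

\smallskip
\noindent\textbf{Step 1: $K_1=0$.}
We have $K_1\subset I_1$ and $\dim I_1\le2$. For nonzero $a\in I_1$, the linear forms that kill the cubic $a\circ F$ form a space of dimension at most three, with equality only if $a\circ F$ is a cube. If the general $h$ belonged to one of these spaces, equality would have to hold for infinitely many $[a]\in\PP(I_1)$. The line $\PP(I_1\circ F)$ would then lie on the Veronese variety of cubes, which contains no line.

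\smallskip
\noindent\textbf{Step 2: two inequalities.}
By Step 1, Proposition~\ref{prop:conics} applies to $\overline Q$. It gives
\begin{equation}\label{eq:n}
n_1\le3-d,\qquad n_2\le n_1+6-q-d,\qquad N_3=hN_2 .
\end{equation}
Let $U=\{a\in S_1:aI\subset F^\perp\}$ and $e=4-\dim U$. Then $U$ is the orthogonal complement of the image of $I_3$ in $(A_F)_3$, so $e\le n_3=n_2-\dim K_2$. Also $N_2\subset(A_F)_2$ is orthogonal to $U(A_F)_1$, whose codimension in $(A_F)_2$ is at most $\dim(S/(U))_2$. Thus
\begin{equation}\label{eq:e}
e+\dim K_2\le n_2\le\binom{e+1}{2}.
\end{equation}
If $d=1$, then $I=(W_2)$ is the ideal of a line, and
\begin{equation}\label{eq:line}
n_2=7-q,\qquad UW_2\subset Q\subset W_2S_1 .
\end{equation}

\smallskip
\noindent\textbf{Step 3: $K_2=0$.}
Otherwise \eqref{eq:e} forces $e\ge2$ and $n_2\ge3$. By \eqref{eq:n} we have $n_2\le9-q-2d$, so $d=1$ and $q\le4$.

If $q=3$, then \eqref{eq:hilb} gives $\dim M_3=8-\dim K_2<8$. This is impossible, as three quadrics generate at most $12$ of the $20$ independent cubics.

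If $q=4$, then $n_2=3$ and $\dim U=2$. By \eqref{eq:line}, either $U\ne W_2$ and $Q=UW_2$, or $Q=W_2W_2+\CC c$ with $c\in W_2S_1$. Then $Z$ contains two lines or a double line, contrary to $d=1$.

Lemma~\ref{lem:restrict} now shows that the linear strand of $A_F$ is the entry $(q,d)$ of the table in Proposition~\ref{prop:conics}. Furthermore, \eqref{eq:hilb} gives
\[
\dim M_4\le10-q+2d ,
\]
and the right side is $m_B$ in every case.

\smallskip
\noindent\textbf{Step 4: normal forms.}
We need one degeneration. Let $W_2=\langle x,y\rangle$ and let $c=xa+yb\notin W_2W_2$, with $a,b$ linear. Put $U_\varepsilon=\langle x-\varepsilon b,\,y+\varepsilon a\rangle$. For small $\varepsilon\ne0$ the space $U_\varepsilon W_2$ has dimension four and contains $x(y+\varepsilon a)-y(x-\varepsilon b)=\varepsilon c$. Hence
\begin{equation}\label{eq:limit}
\lim_{\varepsilon\to0}U_\varepsilon W_2=W_2W_2+\CC c .
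\end{equation}

\emph{Types $[300c]$, $[430]$, $[562]$: $d=1$.}
By \eqref{eq:e} and \eqref{eq:line} we have $\dim U\ge q-3$. So \eqref{eq:line} is the required normal form, unless $q=5$ and $U=W_2$. In that case $Q=W_2W_2+\langle c,c'\rangle$, and $Q$ is the limit of $U_\varepsilon W_2+\CC c'$.

\emph{Types $[441a]$, $[441b]$: $(q,d)=(4,2)$.}
Here $n_2\le n_1\le1$. If $n_1=1$, then $C$ is a conic in a plane $V(l)$, and $Q\cap lS_1=lW_3$. The nonzero cubic $l\circ F$ is killed by $W_3$, so it is a multiple of $p^3$, where $p=V(W_3)$. It is also killed by $Q$, whence $Q\subset W_3S_1$. This is type $[441a]$.

If $n_1=0$, then $Q=I_2$ and $C$ is not planar, so the type is $[441b]$. Either $C$ is a pair of skew lines and $Q=U_2W_2$, or $C$ is a double structure on a line $V(W_2)$. In the second case $W_2W_2\subset Q\subset W_2S_1$, and \eqref{eq:limit} applies.

\emph{Type $[310]$: $(q,d)=(3,2)$.}
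Write the unique linear syzygy as $\sum_{i=1}^rl_ic_i=0$, with independent $l_i\in S_1$ and independent $c_i\in Q$. If $r=3$, exactness of the Koszul complex expresses the $c_i$ as the signed minors of a $2\times3$ linear matrix with first row $(l_i)$. The other row would be a second syzygy. So $r=2$, and $\langle c_1,c_2\rangle=l\langle l_1,l_2\rangle$ for some $l$.

\emph{Type $[320]$: $(q,d)=(3,3)$.}
By Proposition~\ref{prop:conics}(2), $\overline M$ has no nonzero submodule of finite length. Hence $N=0$, $h$ is a nonzerodivisor on $M$, and $M$ is Cohen--Macaulay of codimension two. By the Hilbert--Burch theorem, $Q$ is spanned by the minors of a $2\times3$ linear matrix.

This completes the proof of Proposition~\ref{prop:class}. \qed

\begin{remark}
In \cite{KKRSSY} the types $[441a]$ and $[441b]$ are also told apart by the rank of the second linear syzygy. Step 4 shows that this agrees with Definition~\ref{def:type}. For $[441a]$ the syzygy comes from the Koszul complex of $W_3$ and has rank three. For $[441b]$, the space $Q$ is $\langle xa,xb,ya,yb\rangle$ or $\langle x^2,xy,y^2,xa+yb\rangle$. The forms $x,y,a,b$ are independent, since $Z$ contains no plane conic. Up to sign they are the entries of the syzygy, which has rank four.
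\end{remark}

\section{Powersum presentations and irreducibility}\label{sec:sums}

Let $X_B\subset\PP^{34}$ be the closed set that Theorem~\ref{thm:param} attaches to $B$. We show that $X_B$ is irreducible, that its general member has type $B$, and that it contains $\cF_B$. Together with Proposition~\ref{prop:class}, this proves Theorem~\ref{thm:param} and the assertions of Theorem~\ref{thm:main} on the number and irreducibility of the strata.

\begin{lemma}\label{lem:general}
In each row of Table~\ref{tab:forms}, the maps $Q\mapsto V(Q)$ and $Z\mapsto(I_Z)_2$ are inverse bijections between general members of $\cG_B$ and general reduced schemes $Z$ of the kind listed. For such $Z$ we have $\dim\langle Z\rangle=m_B$.
\end{lemma}

\begin{proof}
This is classical for $[320]$ and $[441b]$. In the other rows, let $Q\in\cG_B$ be general and put $Z=V(Q)$.

In the six rows where $Q$ contains a space $lW_k$, we find $Z$ by intersecting the plane $V(l)$ and the linear space $V(W_k)$ with the remaining $q-k$ generators. The result is as listed. For $[430]$, one of the four points cut on the plane lies on the line $V(W_2)$. A quadric through $Z$ is congruent modulo $Q$ to a multiple of $l$. The cofactor vanishes on the part of $Z$ outside the plane, and this part spans $V(W_k)$. Hence $(I_Z)_2=Q$.

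For $[562]$, the fifth generator contains the line $V(W_2)$ and cuts the skew line $V(U_2)$ in two points. A quadric through $Z$ is congruent modulo this generator to one that contains both lines, so $(I_Z)_2=Q$.

For $[300c]$, the quadrics through the line embed the blowup of $\PP^3$ along it as a threefold of degree four in $\PP^6$. A general $\PP^3\subset\PP^6$ meets this threefold in four points, which span the $\PP^3$ and avoid the exceptional divisor. So $Z$ is a line and four points, and again $(I_Z)_2=Q$.

Conversely, the quadrics through a general $Z$ of the listed kind have the listed form. Take $V(l)$ to be the plane of $Z$, or the plane of its conic, its four coplanar points or its three isolated points. Take $V(W_k)$ to be the span of the rest of $Z$. For $[300c]$ and $[562]$, take $V(W_2)$ to be the line of $Z$, and for $[562]$ take $V(U_2)$ to be the line through the two points.

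Finally, a point, a line, a conic, a twisted cubic and a plane impose $1,5,9,13$ and $15$ conditions on quartics. In each row these numbers add up over the components of $Z$, except that the plane and the line of $[210]$ share one point. This gives $m_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}(1)]
The spaces $Q$ spanned by regular sequences form an open subset of $\Gr(q,S_2)$, on which the Hilbert function of $S/(Q)$ is constant. So the spaces $(QS_2)^\perp\subset R_4$ form a vector bundle, and $X_B$ is irreducible. It contains $\cF_B$ by Proposition~\ref{prop:class}(1). For $q=4$, the quartic annihilated by $Q$ has apolar ring $S/(Q)$, and so has type $[400]$.

For $q\le3$, a general complete intersection $Y$ is reduced, so it contains $10-q$ points that impose independent conditions on quadrics. By Lemma~\ref{lem:points} and semicontinuity, a general $F\in\langle Y\rangle$ has $Q_F=(I_Y)_2$. It is nondegenerate because $q<4$, and for $q\le2$ it has type $B$. For $q=3$, all eight points of $Y$ occur in $F$ with nonzero coefficients. Thus $\fa=0$ in Lemma~\ref{lem:eight}, and the type is $[300a]$.
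\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}(2)]
The set $X_B$ is irreducible, since we may choose first the plane, the lines or the twisted cubic, then the points, and then the coefficients.

\emph{The general member of $X_B$ has type $B$.}
Let $\Gamma$ be a general configuration of the kind in Table~\ref{tab:points}, and let $F\in\langle\Gamma\rangle$ be general. If $B$ is $[683]$, $[550]$, $[420]$ or $[300b]$, then $\Gamma$ consists of at most seven general points. These impose independent conditions on quadrics and lie on a complete intersection of three quadrics. Lemma~\ref{lem:points} and \S\ref{sub:finite} show that $F$ has type $B$. For five points, note that $lW_3\subset(I_\Gamma)_2$ would make four of them coplanar.

For the other ten types, $\Gamma$ lies on a general scheme $Z$ of the kind in Table~\ref{tab:forms}. By B\'ezout's theorem every quadric through $\Gamma$ contains $Z$. Lemma~\ref{lem:general} then shows that the $10-q$ points of $\Gamma$ impose independent conditions on quadrics. By Lemma~\ref{lem:points}, $F$ is nondegenerate and $Q_F=(I_Z)_2$ is a general member of $\cG_B$, with base scheme $Z$. So $F$ has type $B$ by \S\S\ref{sub:easy}--\ref{sub:curve}.

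\emph{Every $F$ of type $B$ lies in $X_B$.}
Let $B$ be one of the four types in Proposition~\ref{prop:class}(2). Then $F\in\langle\Gamma\rangle$ for a scheme $\Gamma$ of length $10-q\le7$ that imposes independent conditions on quadrics, and hence on quartics. Near $\Gamma$ in the Hilbert scheme, the spans form a vector bundle. By (A), $F$ is a limit of sums of $10-q$ powers.

Now let $B$ appear in Table~\ref{tab:forms}. The function $Q\mapsto\dim(QS_2)^\perp$ is upper semicontinuous on $\cG_B$. It is at least $m_B$ at a general point by Lemma~\ref{lem:general}, and at most $m_B$ at $Q_F$ by Proposition~\ref{prop:class}(3). So it equals $m_B$ in a neighbourhood of $Q_F$. On this neighbourhood the spaces $(QS_2)^\perp$ form a vector bundle, with general fibre $\langle Z\rangle$. Since $F\in(Q_FS_2)^\perp$, it suffices to show that $\PP\langle Z\rangle\subset X_B$ for general $Z$.

The space $\langle Z\rangle$ is the sum of the spans of the components of $Z$. By (B) and (C), a general element in the span of a line, a conic, a twisted cubic or a plane is a sum of $3$, $5$, $7$ or $6$ powers of its points. This gives the configuration of Table~\ref{tab:points} in every case but $[210]$.

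For $[210]$ one point must be saved. Let $p$ be the point where the line meets the plane, and let $p'$ be another point of the line. A binary quartic $\sum\binom4ia_ip^i(p')^{4-i}$ is a limit of sums of two powers when $\det(a_{i+j})_{0\le i,j\le2}=0$. This determinant has degree one in $a_4$. So a general element in the span of the line is a multiple of $p^4$ plus such a limit, and the multiple of $p^4$ can be absorbed in the span of the plane.
\end{proof}

\section{The closure relations}\label{sec:closure}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:param}, the relation $B\prec B'$ means $X_B\subset X_{B'}$.

In items (1)--(6), the two types in each relation have the same number of points in Table~\ref{tab:points}, and the first condition is a special case of the second.

The other relations between types of Table~\ref{tab:points} come from adding one point with coefficient zero.
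\begin{itemize}
\item An arbitrary point gives $[683]\prec[550]\prec[420]\prec[300b]$ and $[562]\prec[430]\prec[300c]$, as well as $[441a]\prec[310]$ and $[331]\prec[210]$.
\item A point on the line through two unconstrained points gives $[683]\prec[562]$, $[550]\prec[430]$ and $[562]\prec[441b]$.
\item A point in the plane through three of the points gives $[683]\prec[551]$. A point in the distinguished plane gives $[551]\prec[441a]\prec[331]$ and $[310]\prec[210]$.
\end{itemize}

Shortening a regular sequence gives $[400]\prec[300a]\prec[200]\prec[100]$. Seven general points lie on a complete intersection of three quadrics, and eight general points on a complete intersection of two. Hence $[300b]\prec[300a]$ and $[210]\prec[200]$.

Only $[420]\prec[400]$ remains. Complete six general points $p_1,\dots,p_6$ to a reduced complete intersection $Y=\{p_1,\dots,p_8\}$ of three quadrics, and scale so that $h(p_i)=1$. By Lemma~\ref{lem:cb}, the hyperplane $H\subset O=\CC^8$ has an equation $\sum\rho_iv_i=0$ with all $\rho_i\ne0$. Let $F=\sum_{i=1}^8\lambda_ip_i^4$ with all $\lambda_i\ne0$. In Lemma~\ref{lem:eight} we then have $\fa=0$ and $u=(\rho_i/\lambda_i)_i$. So $F$ has type $[400]$ whenever
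\begin{equation}\label{eq:cb}
\sum_{i=1}^8\frac{\rho_i^2}{\lambda_i}=0 .
\end{equation}
Fix nonzero $\lambda_1,\dots,\lambda_6$, let $\lambda_7$ tend to zero, and solve \eqref{eq:cb} for $\lambda_8$. Then $\lambda_8$ also tends to zero. A general member $\sum_{i=1}^6\lambda_ip_i^4$ of $X_{[420]}$ is therefore a limit of quartics of type $[400]$.
\end{proof}

\end{document}
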